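\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqc}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Automorphisms of ray class fields]{Automorphisms and isomorphisms of cyclotomic function fields and ray class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

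\begin{abstract}
Let $K$ be a function field over $\fq$ and $K^{\m}$ its ray class field of conductor $\m$, seen as a function field over $\fqc$ and assumed to have genus at least two. We prove that the abstract field $K^{\m}$ determines $K$ and $\m$, and that all its automorphisms come from $K$. There are only finitely many exceptions over all finite fields together, and none for $q>81$. For the cyclotomic function fields $F(\Lambda_M)$ the result is explicit. We obtain their full automorphism groups and all isomorphisms among them for every modulus when $q\geq 3$, apart from one known field of genus two, and for every conductor of degree at least eight when $q=2$.
\end{abstract}

\maketitle

\section{Introduction}

Two questions arise for any family of algebraic function fields: what the automorphisms of its members are, and which members are isomorphic. The construction of the family usually supplies some automorphisms and isomorphisms, and the difficulty is to show that there are no others. In positive characteristic the Hurwitz bound is not available for this purpose, and the answer tends to be found one family at a time, from explicit equations, Weierstrass semigroups and short orbits; see \cite{HKT} for many examples.

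One of the most widely used families comes from class field theory. Let $K$ be a function field over the finite field $\fq$ and $\m$ an effective divisor. The ray class field $K^{\m}$ is the largest abelian extension of $K$ with conductor at most $\m$. It is a function field over the algebraic closure $\fqc$. The Hilbert class fields of $K$, the ray class fields in which a given place splits, and the fields of torsion points of sign-normalized Drinfeld modules of rank one all become fields $K^{\m}$ when the constants are extended. For $K=F=\fq(x)$ this includes the cyclotomic function fields $F(\Lambda_M)$ of Carlitz and Hayes \cite{Hay}.

Even in the cyclotomic case, the automorphism group has been computed only for special moduli. Ma, Xing and Yeo \cite{MXY} treated the automorphisms over $\fq$ when $M$ is a power of $x$ or an irreducible quadratic. In the latter case, Arakelian and Quoos \cite{AQ} characterized the field by its invariants and found its full automorphism group for odd $q$. Chen and Hu \cite{CH} gave a similar characterization for $M=x^2$. If $M$ is a product of distinct linear factors, one obtains a generalized Fermat curve, and the automorphisms of such curves are studied in \cite{HKLP}. For a base of higher genus, Booher and Voloch \cite{BV} addressed a related reconstruction problem, recovering a curve from the $L$-functions of an infinite sequence of Hilbert class fields.

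Here we answer both questions for an arbitrary base and an arbitrary modulus. Consider all pairs $(K,\m)$, over all finite fields, such that $K^{\m}$ has genus at least two and conductor $\m$. Theorem \ref{main} shows that, after finitely many pairs are removed, the following hold.
\begin{itemize}
\item The full automorphism group of $K^{\m}$ is an extension of the stabilizer of $\m$ in $\aut_{\fq}(K)$ by the ray class group of degree zero.
\item Every field isomorphism $K^{\m}\to K'^{\m'}$ maps $K$ onto $K'$ and $\m$ to $\m'$.
\end{itemize}
No pair with $q>81$ has to be removed. In particular, with finitely many exceptions, a function field of genus at least two is determined by a single one of its Hilbert class fields. Theorem \ref{cyc} gives the explicit form of these statements for $F(\Lambda_M)$.

The proofs use no equations. We regard the Frobenius automorphism of a place of $K$ as a model of $K^{\m}$ over a finite field, and such a model has many rational places. In Section \ref{character} we show that a model which does not come from the ray class group has few rational places. This identifies the ray class group from the field alone. The bound follows from the nonnegativity of the coefficients of a Stickelberger element. Annihilation by Stickelberger elements is classical \cite[Chapter V]{Tate}, and their interpretation as divisors on the square of a curve goes back to Coleman \cite{Col} and Anderson \cite{And}. Bounding rational places by means of an auxiliary effective divisor is in the spirit of St\"ohr and Voloch \cite{SV}. Section \ref{fullcyc} applies the bound to the rational base field. Section \ref{fullray} treats an arbitrary base, with a second argument for small $q$.

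\section{Preliminaries}

Throughout, $q$ is a power of a prime $p$, and a function field over $\fq$ has full constant field $\fq$. We refer to \cite{HKT,St} for function fields and to \cite{Ros,Ser} for class field theory and $L$-functions.

\subsection{Automorphisms and Frobenius maps}

Let $\F$ be a function field of genus $\gamma\geq2$ over $\fqc$. Its full automorphism group $\bar G=\aut_{\fqc}(\F)$ is finite. If $S\leq\bar G$ has distinct orbits of sizes $l_1,\dots,l_k$ on the places of $\F$, the Riemann--Hurwitz formula gives
\begin{equation}\label{rh}
2\gamma-2\geq-2|S|+\sum_{i=1}^k(|S|-l_i).
\end{equation}

Let $\W$ be the group of field automorphisms $\psi$ of $\F$ that act on $\fqc$ as $z\mapsto z^{\|\psi\|}$ for some $\|\psi\|\in p^{\Z}$. It depends only on the abstract field $\F$, and $\bar G$ is the kernel of $\|\cdot\|$. If $\|\psi\|>1$, then $\langle\psi\rangle$ has finite index in $\W$. Its fixed field is a model of $\F$ over $\mathbb F_{\|\psi\|}$, with Frobenius $\psi$. We write $N(\psi)$ for the number of rational places of this model, which is the number of places of $\F$ fixed by $\psi$.

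The group $\W$ acts on the Tate module of the Jacobian of $\F$ at a prime other than $p$. Extending scalars to $\C$ gives a representation $V$ of dimension $2\gamma$, and $\tr$ will denote the trace on $V$. By Weil's theorem,
\begin{equation}\label{lef}
\tr\psi=1+\|\psi\|-N(\psi)\qquad\text{if }\|\psi\|>1,
\end{equation}
and such a $\psi$ is semisimple with eigenvalues of absolute value $\|\psi\|^{1/2}$. Averaging over the cosets of $\langle\psi\rangle$, we obtain a Hermitian inner product on $V$ for which $\|\sigma\|^{-1/2}\sigma$ is unitary for all $\sigma\in\W$. Moreover, traces are real and
\begin{equation}\label{pos}
\tr\sigma\leq1+\|\sigma\|\qquad\text{for all }\sigma\in\W\setminus\{1\}.
\end{equation}
For $\|\sigma\|>1$ this is \eqref{lef}, and for $\|\sigma\|<1$ it follows from $\tr\sigma=\|\sigma\|\tr\sigma^{-1}$. For $\|\sigma\|=1$, the Lefschetz formula says that $2-\tr\sigma$ counts the fixed places of $\sigma$ with multiplicity.

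The next two results are needed only in Section \ref{small}.

\begin{thm}[{\cite[Theorem 3.4]{MX}}]\label{mx}
For each $q$ there is a constant $C_q$ such that $|A|\log|A|\leq C_q(g(E)+1)$ for every function field $E$ over $\fq$, of genus $g(E)$, and every abelian subgroup $A\leq\aut_{\fq}(E)$.
\end{thm}

In \cite{MX} this is stated as $\limsup|A|\log_q|A|/g(E)\leq4$ for $g(E)\to\infty$, and the exact value is found in \cite{MXX}. The form above follows because there are finitely many $E$ of each genus, each with a finite automorphism group.

\begin{thm}[Schur, Wiegold \cite{Wie}]\label{schur}
If the center of a group has finite index $t$, then its commutator subgroup $\mathcal D$ is finite and $\log|\mathcal D|=O(\log^2t)$, with an absolute constant.
\end{thm}

\subsection{Ray class fields}

Let $K$ be a function field over $\fq$ with genus $g$ and class number $h$. Let $\m=\sum e_PP$ be an effective divisor of degree $n$, and put $\F=K^{\m}$. We always assume that $\F$ has genus $\gamma\geq2$ and that $\m$ is a \emph{conductor}, meaning that no smaller divisor gives the same field.

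Let $\G$ be the ray class group modulo $\m$, including classes of all degrees. We write it multiplicatively, and $[P]$ is the class of a place $P\nmid\m$. The Artin map identifies $\G$ with $\W\cap\gal(\F/K)$, so that $K$ is the fixed field of $\G$. The subgroup $G$ of classes of degree zero is identified with $\gal(\F/\fqc K)$. If $n=0$, then $G=\operatorname{Cl}^0(K)$. Otherwise there is an exact sequence
\begin{equation}\label{seq}
1\to\fq^*\to\prod_{P\mid\m}U_P\to G\to\operatorname{Cl}^0(K)\to1,
\qquad U_P=(\mathcal O_P/P^{e_P})^*.
\end{equation}
As $\m$ is a conductor, we have $n\neq1$ and $U_P\neq1$ for all $P\mid\m$. Put
$$
\pi=g+\max(n-1,0),
$$
the dimension of the generalized Jacobian. The conductor-discriminant formula gives $2\gamma-2\leq(2g-2+n)|G|$. Hence
\begin{equation}\label{genus}
\pi\geq2,\qquad 2g-2+n\leq2\pi-2,\qquad\gamma\leq\pi|G|.
\end{equation}

There are $|G|\deg P$ places of $\F$ above a place $P\nmid\m$, and the stabilizer in $\G$ of each of them is generated by $[P]$. Thus
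\begin{equation}\label{many}
\|[P]\|=q^{\deg P},\qquad N([P])\geq|G|\deg P.
\end{equation}

For a homomorphism $\chi:\G\to\C^*$, let $L(\chi,u)$ be its $L$-function, and let $L_{\m}(\chi,u)$ be the same Euler product without the places dividing $\m$. Suppose that $\chi|_G\neq1$. Then both are polynomials. If $\chi$ is also unitary, then $L_{\m}(\chi,u)=\prod(1-\beta_iu)$ with at most $2g-2+n$ factors and $|\beta_i|\leq\sqrt q$. Therefore
\begin{equation}\label{weil}
\sum_{P\nmid\m,\ \deg P\mid d}\deg P\cdot\chi([P])^{d/\deg P}=-\sum_i\beta_i^d,
\qquad\Big|\sum_i\beta_i^d\Big|\leq(2g-2+n)q^{d/2}.
\end{equation}

The elements of $\G$ are commuting normal operators on $V$, so they have a common orthonormal eigenbasis. We use Stickelberger's theorem in the following form.

\begin{lem}\label{stick}
If $\G$ acts on a line of $V$ through $\lambda:\G\to\C^*$ and $\lambda|_G\neq1$, then $L(\lambda^{-1},1)=0$.
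\end{lem}
\begin{proof}
Put $\chi=\lambda^{-1}$. Counting fixed places by means of decomposition groups gives
$$
u\frac{d}{du}\log L(\chi,u)=\frac1{|G|}\sum_{c\in\G,\ \deg c>0}\chi(c)N(c)u^{\deg c}.
$$
Let $\phi\in\G$ have degree one. By \eqref{lef}, $L(\chi,u)=\prod(1-(\mu\chi)(\phi)u)$, where $\mu$ runs with multiplicity over the characters occurring in $V$ for which $\mu\chi$ is trivial on $G$. The factor with $\mu=\lambda$ is $1-u$.
\end{proof}

Write the zeta function of $K$ as
$$
Z(u)=\frac{\prod_{i=1}^{2g}(1-\alpha_iu)}{(1-u)(1-qu)}.
$$
The remaining $2g$ basis vectors span $V^G$, and $\G$ acts on them through the characters $c\mapsto\alpha_i^{\deg c}$.

\subsection{Cyclotomic function fields}\label{carlitz}

Let $F=\fq(x)$ and let $M\in\fq[x]$ be monic and nonconstant. The field $F(\Lambda_M)$ is generated over $F$ by the $M$-torsion of the Carlitz module, in which $x$ acts as $z\mapsto z^q+xz$. By \cite{Hay}, its constant field is $\fq$ and its Galois group over $F$ is $(\fq[x]/M)^*$. The place $\infty$ has residue degree one. The residue degree of a monic irreducible $A$ is the order of $A$ modulo the part of $M$ prime to $A$.

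For $q=2$, removing a simple linear factor from $M$ does not change the field, so we assume that there is no such factor. With $(M)_0$ the zero divisor of $M$, the conductor is
$$
\m_M=(M)_0+\infty\quad(q\geq3),\qquad\m_M=(M)_0\quad(q=2).
$$
Comparing degrees by \eqref{seq}, we see that $\fqc F(\Lambda_M)=F^{\m_M}$.

\section{The characterization of the ray class group}\label{character}

We first reduce the two questions of the introduction to two properties of $\G$. Let $\omega$ be an element of the finite group $\aut(K)$, not necessarily trivial on $\fq$. We call $\omega$ \emph{unipotent} if it has prime order, preserves $\m$, and satisfies $(\omega-1)^2=0$ as an endomorphism of $\G$. We call the pair $(K,\m)$ \emph{rigid} if $\G$ is normal in $\W$ and there is no unipotent automorphism. Let $\aut_{\fq}(K,\m)$ be the stabilizer of $\m$ in $\aut_{\fq}(K)$.

\begin{prop}\label{rigid}
If $\G$ is normal in $\W$, then restriction to $K$ gives an exact sequence
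$$
1\to G\to\aut_{\fqc}(K^{\m})\to\aut_{\fq}(K,\m)\to1.
$$
If $(K,\m)$ and $(K',\m')$ are rigid, possibly with different constant fields, then every field isomorphism $K^{\m}\to K'^{\m'}$ maps $K$ onto $K'$ and $\m$ to $\m'$.
\end{prop}
\begin{proof}
If $\G$ is normal, then $\W$ preserves its fixed field $K$, and hence the conductor $\m$. The kernel of $\W\to\aut(K)$ is $\G$. An element of $\aut_{\fq}(K,\m)$ extends $\fqc$-linearly to a separable closure of $K$, and the extension preserves $K^{\m}$. This gives the exact sequence.

Now let $(K,\m)$ be rigid, and let $\mathcal A$ be an abelian normal subgroup of $\W$. If $\mathcal A\not\subset\G$, some $a\in\mathcal A$ restricts to an automorphism $\omega$ of $K$ of prime order. Conjugation by $a$ acts on $\G$ as $\omega$. Thus $(\omega-1)\G=[a,\G]$ lies in $\mathcal A$ and commutes with $a$. Then $\omega$ is unipotent, a contradiction. Hence $\G$ is the largest abelian normal subgroup of $\W$. This description of $\G$, and with it $K$ and $\m$, is preserved by field isomorphisms.
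\end{proof}

\begin{lem}\label{unip}
Let $\omega$ be unipotent of order $\ell$, and let $P$ be a place with $\omega P\neq P$.
\begin{itemize}
\item[(a)] If $P\nmid\m$, then $P+\omega^2P-2\omega P$ is the divisor of a function $f\equiv1\pmod\m$. In particular, $n\leq2\deg P$.
\item[(b)] If $P\mid\m$ and $\ell>2$, then $P$ is rational and $\m=P+\omega P+\omega^2P$.
\item[(c)] If $P\mid\m$ and $\ell=2$, then $P$ is rational, and $e_P=1$ or $e_P=p=2$. If moreover $q\geq4$, then $\m=e_P(P+\omega P)$.
\end{itemize}
\end{lem}
\begin{proof}
The first claim of (a) says that $(\omega-1)^2$ kills $[P]$. The function $f-1$ has degree $2\deg P$ and vanishes on $\m$, which gives the second.

Let $P\mid\m$, and regard $v\in U_P$ as an element of the product in \eqref{seq} with all other components $1$. Then $v\cdot\omega(v)^{-2}\cdot\omega^2(v)$ lies in the diagonal $\fq^*$. If $\ell>2$, its component at $P$ is $v$, so $U_P=\fq^*$. Taking $v\neq1$ shows that $\m$ contains no fourth place. If $\ell=2$, the component at $P$ is $v^2$. Thus $U_P/\fq^*$ is killed by $2$, which forces the stated values of $\deg P$ and $e_P$. For $q\geq4$ we can take $v^2\neq1$, so $\m$ contains no third place.
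\end{proof}

To study normality, we construct a Stickelberger element with nonnegative coefficients. Let $c\in\G$ be the class of a divisor $D$ prime to $\m$. Denote by $\delta(c)$ the dimension of the space of those $f$ in the Riemann--Roch space $\mathcal L(D)$ that are congruent modulo $\m$ to an element of $\fq$. This does not depend on the choice of $D$. By the Riemann--Roch theorem, $\delta(c)\geq\deg c+1-\pi$, with equality if $\deg c>2g-2+n$. Hence the numbers
$$
t(c)=\frac{q^{\delta(c)}-q^{\max(0,\,\deg c+1-\pi)}}{q-1}
$$
are nonnegative, all but finitely many are zero, and $t(1)=1$. Put
$$
\Theta=\sum_{c\in\G}t(c)\,c^{-1},\qquad T(u)=\sum_{c\in\G}t(c)\,u^{\deg c}.
$$
We also need the real numbers
$$
\kappa=\sum_{i=1}^{2g}\frac1{\alpha_i-1},\qquad
s=\sum_{P\mid\m}\frac{\deg P}{q^{\deg P}-1},\qquad
\eta=\frac{n-(q-1)s}{q}.
$$
Note that $\eta\geq0$, with equality only if $\m$ is a sum of distinct rational places.

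\begin{lem}\label{theta}
The element $\Theta$ kills the orthogonal complement of $V^G$. Its eigenvalues on $V^G$ have absolute value at most $|G|q^{(1-\pi)/2}/(\sqrt q-1)^2$. Furthermore,
$$
T(1)\leq\frac{|G|}{q-1}(g+1+\kappa),\qquad
T(1/q)=\frac{|G|\,q^{1-\pi}}{q-1}(\pi+\kappa-\eta).
$$
\end{lem}
\begin{proof}
Suppose that $n>0$. A line in the space defining $\delta(c)$ either contains a unique $f\equiv1\pmod\m$ or lies in $\mathcal L(D-\m)$. Lines of the first kind correspond to the effective divisors prime to $\m$ in the class $c$. Lines of the second kind correspond to the effective divisors linearly equivalent to $D-\m$. So, for any $\chi:\G\to\C^*$,
\begin{equation}\label{gen}
\sum_c\frac{q^{\delta(c)}-1}{q-1}\chi(c)u^{\deg c}
=L_{\m}(\chi,u)+\frac{|G|}h\chi(\m)u^nL(\chi,u),
\end{equation}
where the last term is present only if $\chi$ factors through the divisor class group of $K$. If $n=0$, the left side is just $L(\chi,u)$. In all cases it is $L(\chi,u)$ times a polynomial.

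The difference between $t(c)$ and $(q^{\delta(c)}-1)/(q-1)$ depends only on $\deg c$. If $\chi|_G\neq1$, the left side of \eqref{gen} therefore equals $\sum t(c)\chi(c)u^{\deg c}$. Lemma \ref{stick} now gives the first claim.

For $\chi=1$ we obtain
\begin{equation}\label{T}
T(u)=\frac{R(u)\prod_i(1-\alpha_iu)-|G|u^{\pi}}{(1-u)(1-qu)},
\end{equation}
where $R=1$ if $n=0$, and $R(u)=\prod_{P\mid\m}(1-u^{\deg P})+|G|u^n/h$ otherwise. The eigenvalues of $\Theta$ on $V^G$ are the numbers $T(1/\alpha_i)$. By \eqref{T}, their absolute values are $|G|q^{(1-\pi)/2}/|\alpha_i-1|^2$.

Since $T$ is a polynomial, the numerator in \eqref{T} vanishes at $1$ and at $1/q$. Differentiating it at these points, and using $q/\alpha_i=\overline{\alpha_i}$, we find
\begin{align*}
T(1)&=\frac{|G|}{q-1}\Big(2g+\kappa+\frac{R'(1)}{R(1)}-\pi\Big),\\
T(1/q)&=\frac{|G|\,q^{1-\pi}}{q-1}\Big(\pi+\kappa-\frac{R'(1/q)}{qR(1/q)}\Big).
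\end{align*}
We have $R'(1)/R(1)\leq n$ and $2g+n-\pi\leq g+1$. If $n>0$, then \eqref{seq} shows that the two summands of $R(1/q)$ are in the ratio $(q-1):1$. Hence $R'(1/q)/(qR(1/q))=\eta$, and this also holds for $n=0$.
\end{proof}

For $\m=0$, the formula for $T(1)$ is essentially an identity of Lachaud and Martin-Deschamps \cite{LM}. We can now bound the rational places of every model of $\F$ that does not come from $\G$.

\begin{thm}\label{bound}
Let $\psi\in\W\setminus\G$ with $\|\psi\|=q^d>1$. Then
\begin{equation}\label{key}
\frac{N(\psi)}{|G|}\leq
\frac{g+1+\kappa+q^{d+1-\pi}(\pi+\kappa-\eta)}{q-1}
+\frac{2g\,q^{(d+1-\pi)/2}}{(\sqrt q-1)^2}.
\end{equation}
\end{thm}
\begin{proof}
None of the elements $\psi c^{-1}$, with $c\in\G$, is the identity. Apply \eqref{lef} for $c=1$ and \eqref{pos} for $c\neq1$. Since $t(c)\geq0$ and $t(1)=1$, we get
$$
\tr(\psi\Theta)\leq\sum_ct(c)\big(1+q^{d-\deg c}\big)-N(\psi)
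=T(1)+q^dT(1/q)-N(\psi).
$$
On the other hand, $q^{-d/2}\psi$ is unitary. Computing the trace in an orthonormal eigenbasis of $\G$, we obtain from Lemma \ref{theta} that
$$
|\tr(\psi\Theta)|\leq q^{d/2}\cdot\frac{2g\,|G|\,q^{(1-\pi)/2}}{(\sqrt q-1)^2}.
$$
It remains to insert the values of $T$ given by the same lemma.
\end{proof}

We say that a positive integer $d$ is \emph{good} if it is larger than the right side of \eqref{key}.

\begin{cor}\label{crit}
If the classes of the places $P\nmid\m$ of good degree generate $\G$, then $\G$ is normal in $\W$.
\end{cor}
\begin{proof}
The functions $N$ and $\|\cdot\|$ are invariant under conjugation. By \eqref{many} and Theorem \ref{bound}, every conjugate in $\W$ of such a class lies in $\G$.
\end{proof}

\section{The full automorphism group of $F(\Lambda_M)$}\label{fullcyc}

In this section $K=F$, so $g=\kappa=0$ and $n=\pi+1\geq3$. We assume that
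\begin{equation}\label{hyp}
q\geq4,\qquad\text{or }\ q=3\text{ and }n\geq4,\qquad\text{or }\ q=2\text{ and }n\geq8.
\end{equation}
We call $(q,n)=(4,3)$ and $(3,4)$ the \emph{boundary cases}. In these cases $\m$ is not a sum of distinct rational places, because the Riemann--Hurwitz formula would then give $\gamma=1$.

\begin{prop}\label{norm0}
Under \eqref{hyp}, the group $\G$ is normal in $\W$.
\end{prop}
\begin{proof}
An integer $d$ is good exactly when
$$
(q-1)d>1+q^{d+2-n}(n-1-\eta).
$$
By convexity the good integers form an interval. For $d=n-2$ the condition reads $(q-2)(n-2)+\eta>2$.

Let $q\geq3$. Then $(q-2)(n-2)\geq2$, with equality only in the boundary cases, where $\eta>0$. So $n-2$ is good. If $n\geq4$, then $q^{3-n}(n-1)\leq1\leq q-2$, with equality throughout only for $(q,n)=(3,4)$. So all of $1,\dots,n-2$ are good.

Let $q=2$. A rational place dividing $\m$ has $e_P\geq2$. Hence $s\leq n/2$, with equality only if $\m$ is twice a sum of distinct rational places, which requires $n\leq6$. Thus $\eta>n/4\geq2$, and $n-2$ is good. Also $2^{4-n}(n-1)<1$. So all of $2,\dots,n-2$ are good.

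Let $\chi$ be a unitary character of $\G$ that is trivial on all places $P\nmid\m$ of good degree. By Corollary \ref{crit}, it suffices to show that $\chi=1$. Suppose first that $\chi|_G\neq1$, and apply \eqref{weil} with $d=n-2$.

If $q=2$, only the three rational places can contribute values other than $1$. We get $2^d+1-n-6\leq d\,2^{d/2}$, which is false for $d\geq6$.

If $q\geq3$, we get $q^d+1-n\leq d\,q^{d/2}$, that is, $q^{d/2}\leq d+1$. This happens only in the boundary cases, and then equality holds at every step. For $(q,n)=(4,3)$, equality requires three rational places in $\m$, which is excluded. For $(q,n)=(3,4)$, it requires $\beta_1^2=\beta_2^2=-3$. Then $-\beta_1-\beta_2$ has real part zero. By \eqref{weil} with $d=1$, this number counts the rational places outside $\m$. So all four rational places divide $\m$, which is again excluded.

Therefore $\chi(c)=\zeta^{\deg c}$ for some $\zeta$. The projective line has more than $j+3$ geometric points of exact degree $j$ if $q\geq4$, if $q=3$ and $j\geq2$, and if $q=2$ and $j\geq5$. Together with the exclusion for $(q,n)=(3,4)$, this gives a place outside $\m$ of degree $n-2$, and one of degree $n-3$ when $n\geq4$. Hence $\zeta=1$.
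\end{proof}

\begin{prop}\label{rigid0}
Assume \eqref{hyp}. If $q=4$, assume also that $\m$ is not twice a sum of two distinct rational places. Then $(F,\m)$ is rigid.
\end{prop}
\begin{proof}
Suppose that $\omega$ is unipotent of order $\ell$. The group $\aut(F)$ acts faithfully on the rational places, so $\omega$ moves one of them. By Lemma \ref{unip}(a), every rational place that it moves divides $\m$.

Let $q\geq4$. By Lemma \ref{unip}(b),(c), $\m$ is $P+\omega P+\omega^2P$ or $2P+2\omega P$ with $P$ rational. Thus $\omega$ fixes at least $q-2$ rational places. A nontrivial automorphism fixes at most two if it is $\fq$-linear, and at most $\sqrt q+1$ otherwise. Hence $q=4$, and then both forms of $\m$ are excluded.

Let $q\leq3$. As $n\geq4$, Lemma \ref{unip}(b) gives $\ell=2$. The geometric fixed points of an involution have degree at most two. Hence $\omega$ moves every place of degree three, and by (c) no such place divides $\m$. Then (a) gives $n\leq6$, which settles $q=2$.

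Finally, let $q=3$. Here $2(\omega-1)=-(\omega-1)^2=0$ on $\G$. Since $\m$ is not a sum of distinct rational places, some $Q\mid\m$ has $e_Q\deg Q\geq2$. By (c), $\omega$ fixes $Q$. As $Q$ is not the only place in $\m$, sequence \eqref{seq} shows that
$$
(\omega(v)/v)^2=1\qquad\text{for all }v\in U_Q.
$$
If $\omega$ acted nontrivially on the residue field of $Q$, with fixed field of order $y\geq3$, then $y^2-1$ would divide $2(y-1)$. So it acts trivially, and $Q$ has a local parameter $z$ with $\omega(z)=-z$. Taking $v=1+z$ gives $e_Q=1$. Thus $Q$ has degree two and consists of the two fixed points of $\omega$.

After a change of variable, $Q$ is the zero of $x^2+1$ and $\omega(x)=-1/x$. All rational places are moved, so they all divide $\m$. Let $A$ be an irreducible cubic with zero $P$, and put
$$
f=\frac{A(x)}{x^3A(-1/x)}.
$$
The divisor of $f$ is $P-\omega P$, so by (a) the function $f^2$ is congruent to a constant modulo $\m$. But $f^2$ takes the value $1$ at the rational places and $-1$ at $Q$, a contradiction.
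\end{proof}

\begin{thm}\label{cyc}
Let $M,M'\in\fq[x]$ be monic polynomials whose cyclotomic function fields have genus at least two. If $q=3$, assume that they have degree at least three. If $q=2$, assume that they have degree at least eight and no simple linear factor.
\begin{itemize}
\item[(i)] There is an exact sequence
$$
1\to(\fq[x]/M)^*\to\aut_{\fqc}(\fqc F(\Lambda_M))\to
\operatorname{Stab}_{\PGL(2,q)}(\m_M)\to1.
$$
\item[(ii)] The fields $F(\Lambda_M)$ and $F(\Lambda_{M'})$ become isomorphic over $\fqc$ if and only if $\m_M$ and $\m_{M'}$ lie in the same orbit of $\PGL(2,q)$.
\item[(iii)] If $\deg M\geq3$, the $\fq$-isomorphisms $F(\Lambda_M)\to F(\Lambda_{M'})$ are exactly the extensions of the translations $x\mapsto x+b$, with $b\in\fq$ and $M'(x)=M(x+b)$. In particular,
$$
\aut_{\fq}(F(\Lambda_M))/\gal(F(\Lambda_M)/F)\cong\{b\in\fq: M(x+b)=M(x)\}.
$$
\end{itemize}
\end{thm}
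\begin{proof}
Condition \eqref{hyp} holds, and for $q=4$ the place $\infty$ has multiplicity one in the conductor. So both pairs are rigid by Proposition \ref{rigid0}, and (i) and (ii) follow from Proposition \ref{rigid}.

An isomorphism as in (iii) extends to the constant field extensions. Hence it restricts to some $\omega\in\PGL(2,q)$ with $\omega\m_M=\m_{M'}$, and $\deg M'=\deg M$. A linear polynomial is not congruent to $1$ modulo a polynomial of degree at least two. By Section \ref{carlitz}, $\infty$ is therefore the only rational place of $F$ that has residue degree one and multiplicity at most one in the conductor. It follows that $\omega(x)=ax+b$, and that $M'$ is a scalar multiple of $M(ax+b)$.

By Dirichlet's theorem, there are monic irreducibles $A\equiv1\pmod M$ of every large degree. They split completely in $F(\Lambda_M)$, so the monic polynomial $a^{-\deg A}A(ax+b)$ is congruent to $1$ modulo $M'$. Since $A(ax+b)\equiv1\pmod{M'}$ as well, we get $a^{\deg A}=1$ for all large degrees. Thus $a=1$.

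Conversely, let $\varphi$ be the Carlitz operator $z\mapsto z^q+xz$. The substitution $x\mapsto x+b$ turns $M(\varphi)$ into $M(\varphi+b)$. So each of its extensions maps $\Lambda_M$ onto $\Lambda_{M(x+b)}$.
\end{proof}

\begin{rem}\label{exc}
For an irreducible quadratic $M$, part (i) gives a group of order $2(q^2-1)$ for all $q\geq4$. This includes the case of even characteristic, left open in \cite{AQ}. For $q=3$, the only moduli of genus at least two omitted from Theorem \ref{cyc} are the irreducible quadratics. They are true exceptions, since the group has order $48$ by \cite{AQ}, rather than $16$. The full automorphism group is thus determined for every $M$ when $q\geq3$. For $q=2$, the modulus $x^3+x+1$ gives the Klein quartic, with $168$ automorphisms rather than $21$.
\end{rem}

\section{The full automorphism group of a ray class field}\label{fullray}

We return to an arbitrary base $K$. For large $q$, Theorem \ref{bound} applies to all pairs. For each remaining $q$, we prove rigidity when $\pi$ is large.

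\subsection{Large constant fields}

\begin{prop}\label{large}
If $q>81$, then $(K,\m)$ is rigid.
\end{prop}
\begin{proof}
We have $g\leq\pi$ and $|\kappa|\leq2g/(\sqrt q-1)\leq\pi/4$. For $d\leq\pi-1$, the right side of \eqref{key} is at most
$$
\frac{5\pi/2+1}{80}+\frac{\pi}{32}<\frac\pi3.
$$
So $\pi-1$ is good, and so is $\pi-2$ if $\pi\geq3$. Let $d$ be one of these integers, so that $g\leq d+2$ and $n\leq d+3$. Let $N_d$ be the number of $\mathbb F_{q^d}$-points of the curve of $K$. Let $N_d^*$ count those that lie in $\m$ or have degree less than $d$. Then $N_1^*\leq4$ when $d=1$, and for $d\geq2$ the Hasse--Weil bound gives
$$
N_d^*\leq d+3+\sum_{1\leq j\leq d/2}\big(q^j+(2d+5)q^{j/2}\big)\leq(2d+1)q^{d/2}.
$$
Since $\sqrt q>9$, in both cases
\begin{equation}\label{count}
q^d-(4d+2)q^{d/2}>2N_d^*.
\end{equation}
As $2g\leq4d+2$, it follows that $N_d>N_d^*$. So there is a place of degree $d$ outside $\m$.

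Let $\chi$ be a unitary character of $\G$, trivial on all places $P\nmid\m$ of good degree. If $\chi|_G\neq1$, then \eqref{weil} and \eqref{genus} with $d=\pi-1$ give $N_d-2N_d^*\leq2d\,q^{d/2}$. For this $d$ we have $N_d>q^d-(2d+2)q^{d/2}$, contradicting \eqref{count}. So $\chi$ factors through the degree. The degrees of the places just found have greatest common divisor one, so $\chi=1$. By Corollary \ref{crit}, $\G$ is normal.

Suppose that $\omega$ is unipotent of order $\ell$. By Proposition \ref{rigid0}, $g\geq1$. Either $\omega$ is $\fq$-linear, or $K$ is a constant field extension of the fixed field $K^\omega$. In the second case, let $\mathbb F_{q_0}$ be the constant field of $K^\omega$, so that $q=q_0^\ell$.

Let $g=1$, so $n\geq2$. If $\omega$ moves a rational place $P\nmid\m$, then Lemma \ref{unip}(a) shows that $n=2$ and that $2\omega P$ is linearly equivalent to $\m$. There are at most four such $P$. By (b) and (c), $\omega$ moves at most three places of $\m$. Hence it fixes at least $(\sqrt q-1)^2-7$ rational places. But it fixes at most four if it is linear, and at most $(q^{1/4}+1)^2$ otherwise. Both are impossible for $q>81$.

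Let $g\geq2$, and let $J$ be the Jacobian of $K$. Then $(\omega-1)^2$ kills $J(\fq)$. If $\omega$ is linear, $J_1=(\omega-1)J$ is an abelian variety of dimension $e>0$. On $J_1$, the map $(\omega-1)^2$ is an isogeny of degree at most $4^{2e}$. Its kernel cannot contain $J_1(\fq)$, which has at least $(\sqrt q-1)^{2e}$ elements.

If $\omega$ is not linear, then $J$ is defined over $\mathbb F_{q_0}$, and $I=(\omega-1)J(\fq)$ satisfies
$$
|I|=\frac{|J(\fq)|}{|J(\mathbb F_{q_0})|}\geq\theta^{2g},
\qquad\theta=\frac{\sqrt q-1}{\sqrt{q_0}+1}.
$$
The group $I$ lies in $J(\mathbb F_{q_0})$. It is also killed by $\ell$, because $0=\omega^\ell-1=\ell(\omega-1)$ on $J(\fq)$. Hence $\theta\leq\min(\ell,\sqrt{q_0}+1)$. If $\ell=2$, then $\theta=\sqrt{q_0}-1>2$. If $\ell=3$, then $q_0\geq5$ and $\theta>3$. If $\ell\geq5$, then $(\sqrt{q_0}+1)^2\leq(q^{1/10}+1)^2<\sqrt q-1$. Each case is a contradiction.
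\end{proof}

\subsection{A fixed constant field}\label{small}

Fix $q$. In this subsection, implied constants depend only on $q$, and $\pi$ is assumed to be sufficiently large in terms of $q$. By \cite{LM},
$$
h\geq\frac{q^{g-1}(q-1)^2}{(q+1)(g+1)}.
$$
Also $|U_P|\geq q^{e_P\deg P/2}$ for $P\mid\m$, since $U_P\neq1$. Hence \eqref{seq} gives
\begin{equation}\label{big}
\log|G|\gg\pi.
\end{equation}

The letter $d$ will denote an integer with $\pi^4\leq q^d\leq\pi^5$. The number of places of degree $d$ is $q^d/d+O(\pi q^{d/2})$. We call a set of such places \emph{negligible} if it has $O(\pi q^{d/2})$ elements, and note that $\pi q^{d/2}=o(q^d/d)$. The places dividing $\m$ form a negligible set.

\begin{lem}\label{negl}
The following sets of places of degree $d$ are negligible.
\begin{itemize}
\item[(a)] For any subfield $K_0\subsetneq K$ with $K/K_0$ finite and separable, the set of places that are the only extension of their restriction to $K_0$.
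\item[(b)] The set of places that are the only pole of a nonconstant function $f\equiv1\pmod\m$ of degree at most $2d$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By the Riemann--Hurwitz formula, at most $2g+2$ places are totally ramified. Any other place in the set has relative degree at least two, so its restriction has at most $q^{d/2}$ elements in its residue field. As $K_0$ has genus at most $g$, it has $O(\pi q^{d/2})$ such places.

(b) If there is such a function, then $n\leq2d$, and so $g\geq\pi-2d>4d^2$. Let $K_0$ be generated over $\fq$ by all functions of degree at most $2d$. Extracting $p$-th roots shows that one of them is separating, so $K/K_0$ is separable. Choose among these functions a chain
$$
F_1=\fq(f_1),\qquad F_{i+1}=F_i(f_{i+1}),\qquad F_k=K_0.
$$
Put $m_i=[K:F_i]$ and $r_i=[F_{i+1}:F_i]$. Castelnuovo's inequality \cite[Theorem 3.11.3]{St}, applied to $F_i$ and $\fq(f_{i+1})$, gives
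$$
m_{i+1}\,g(F_{i+1})\leq m_i\,g(F_i)+2d(r_i-1).
$$
Since $\sum(r_i-1)\leq\prod r_i\leq2d$, we get $g(K_0)\leq4d^2$. Thus $K_0\neq K$. The only pole of a function in $K_0$ is the only extension of its restriction, so (a) applies.
\end{proof}

The next lemma replaces the Hurwitz bound. It uses the positivity of the trace form on graphs of Frobenius maps, an idea of Weil that is developed in \cite{HP}.

\begin{lem}\label{poly}
We have $|\bar G|\leq\pi^{O(1)}|G|$.
\end{lem}
\begin{proof}
Choose places $P_1,P_2,P_3\nmid\m$ whose degrees are three consecutive values of $d$. Let $\psi=[P_i]$, with $\|\psi\|=q^d$. By \eqref{lef}, \eqref{many} and \eqref{big}, we have $\tr\psi\leq-|G|$.

Let $\nu$ be the number of $\bar G$-conjugates of $\psi$, and let $S$ be their average as an operator on $V$. The adjoint of a conjugate $\psi'$ is $q^d\psi'^{-1}$. For distinct conjugates, \eqref{pos} gives $\tr(\psi'\psi''^{-1})\leq2$. By the Cauchy--Schwarz inequality,
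$$
|G|^2\leq(\tr S)^2\leq2\gamma\tr(SS^*)\leq2\gamma q^d\Big(\frac{2\gamma}\nu+2\Big).
$$
Using $\gamma\leq\pi|G|$, we get $1\leq4\pi^7/\nu+4\pi^6/|G|$. By \eqref{big}, $\nu\leq8\pi^7$. So the common centralizer $H$ of the three classes $[P_i]$ in $\bar G$ has index $O(\pi^{21})$.

The group $H$ permutes the fixed places of each $[P_i]$. A place above $P_i$ is fixed by $[P_i]$, but not by $[P_j]$ for $j\neq i$, because $\deg P_i\nmid\deg P_j$. We obtain three distinct orbits of $H$, of sizes at most
$$
N([P_i])\leq1+\pi^5+2\gamma\pi^{5/2}=O(\pi^4|G|).
$$
Now \eqref{rh} gives $|H|=O(\pi^4|G|)$.
\end{proof}

\begin{prop}\label{fixed}
For each $q$, every pair $(K,\m)$ over $\fq$ with $\pi$ sufficiently large is rigid.
\end{prop}
\begin{proof}
Suppose that $\omega$ is unipotent. The places of degree $d$ that it fixes form a negligible set, by Lemma \ref{negl}(a) with $K_0=K^\omega$. So do the places that it moves, by Lemmas \ref{unip}(a) and \ref{negl}(b). This is impossible.

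Suppose next that $\G$ has a conjugate $\G'\neq\G$ in $\W$. Put
$$
\B=\langle\G,\G'\rangle,\qquad B=\B\cap\bar G,\qquad\mathcal Z=\G\cap\G'.
$$
The groups $\G$, $\G'$ and $\B$ all have image $q^{\Z}$ under $\|\cdot\|$. Hence $\G$ and $\G'$ both have index $m=|B|/|G|$ in $\B$, and $2\leq m\leq\pi^{O(1)}$ by Lemma \ref{poly}. The subgroup $\mathcal Z$ is central in $\B$, and $r=[\G:\mathcal Z]\leq m$.

We claim that $m=O(1)$. Let $\mathcal D\leq B$ be the commutator subgroup of $\B$. Theorem \ref{schur} gives $\log|\mathcal D|=O(\log^2\pi)$. By \eqref{big}, the abelian group $A=B/\mathcal D$ satisfies $\log|A|\gg\pi$. Let $\phi\in\G$ have degree one, and let $E$ be the fixed field of $\langle\mathcal D,\phi\rangle$. It is a model of $\F^{\mathcal D}$ over $\fq$. Since $A$ commutes with $\phi$ on $\F^{\mathcal D}$, it embeds in $\aut_{\fq}(E)$. Moreover,
$$
g(E)-1\leq\frac{\gamma-1}{|\mathcal D|}\leq\frac{\pi|G|}{|\mathcal D|}=\frac{\pi|A|}m.
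$$
Theorem \ref{mx} now gives $\pi\ll\log|A|\ll\pi/m+1$, which proves the claim.

As $r$ is bounded, we may choose $d$ divisible by $r$. A character of $\G/\mathcal Z$ that is trivial on $G$ then takes the value $1$ on every class of degree $d$. Apply \eqref{weil} to the other characters and average. This shows that at least $q^d/(rd)-O(\pi q^{d/2})$ places $P\nmid\m$ of degree $d$ have $[P]\in\mathcal Z$.

Let $K_0$ be the fixed field of $\B$, so that $K/K_0$ is separable of degree $m$. Discard the two sets of Lemma \ref{negl}, and the at most $mn$ places that have the same restriction to $K_0$ as a place of $\m$. Some $P$ with $[P]\in\mathcal Z$ remains. There is then a place $P'\neq P$, not dividing $\m$, with the same restriction to $K_0$.

Some element of $\B$ carries a place of $\F$ above $P$ to a place above $P'$. Since $[P]$ is central in $\B$, it fixes the latter place too. Hence $[P]=[P']^j$ for some $j\geq1$. So $jP'-P$ is the divisor of a function $f\equiv1\pmod\m$ of degree $d$. This puts $P$ in the set of Lemma \ref{negl}(b), which was discarded. Therefore $\G$ is normal in $\W$.
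\end{proof}

\subsection{The general result}

\begin{thm}\label{main}
Consider the pairs $(K,\m)$, where $K$ is a function field over any finite field $\fq$, $\m$ is a conductor, and $K^{\m}$ has genus at least two. Up to isomorphism, all but finitely many of them are rigid, and all those with $q>81$ are rigid. For rigid pairs the following hold.
\begin{itemize}
\item[(i)] With $G$ the ray class group of degree zero, there is an exact sequence
$$
1\to G\to\aut_{\fqc}(K^{\m})\to\aut_{\fq}(K,\m)\to1.
$$
\item[(ii)] Every field isomorphism $K^{\m}\to K'^{\m'}$ maps $K$ onto $K'$ and $\m$ to $\m'$.
\item[(iii)] The same is true of every field isomorphism $E\to E'$, where $E/K$ and $E'/K'$ are finite extensions with $\fqc E=K^{\m}$ and $\fqc E'=K'^{\m'}$.
\end{itemize}
\end{thm}
\begin{proof}
By Propositions \ref{large} and \ref{fixed}, a pair that is not rigid has $q\leq81$ and bounded $\pi$. Then $g$ and $n$ are bounded, which leaves finitely many pairs. Parts (i) and (ii) are Proposition \ref{rigid}. An isomorphism $E\to E'$ extends to the constant field extensions, so (iii) follows from (ii).
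\end{proof}

\begin{rem}
Part (iii) applies to the largest subfield of $K^{\m}$ in which a given place outside $\m$ splits completely, and so to Hilbert class fields when $\m=0$. By Remark \ref{exc}, the finite set of exceptions is not empty. We have not determined this set. Among cyclotomic function fields, the only cases not settled here or in \cite{AQ} have $q=2$ and conductor of degree at most seven.
\end{rem}

\end{document}
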